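\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Uniform stability for the $\beta$-plane equations]{Global stability uniformly in the viscosity and the sharp localization threshold for the $\beta$-plane equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\beta$-plane equations on $\R^2$ with viscosity $\nu\ge0$. Suppose that the initial vorticity is small relative to $\beta$ in $H^N\cap L^2(\jb{x}^{2\sigma}dx)$, where $\sigma>\frac12$ and $N$ is large. We prove that the solution stays small in $H^N$ for all time, obeys dispersive decay estimates, and has a uniformly Lipschitz flow map. Neither the smallness condition nor the bounds depend on $\nu$. We deduce scattering and an inviscid limit that is uniform in time. The exponent $\frac12$ is sharp: for $\sigma=\frac12$ the rest state is unstable, however large $N$ is.
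\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega+\beta L_1\omega&\text{in }(0,\infty)\times\R^2,\\
u=\nabla^\perp(-\Delta)^{-1}\omega,\qquad \omega(0)=\omega_0,
\end{cases}
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$, $L_1=\partial_1(-\Delta)^{-1}$, $\nu\ge0$ is the viscosity and $\beta\ne0$ is the Rossby parameter. Two mechanisms drive the fluid to rest: viscosity and the dispersion of Rossby waves. In geophysical flows the first is very weak. One therefore wants to know for which perturbations dispersion stabilizes the rest state, with bounds independent of $\nu$. We determine the spatial weight at which this happens.

If $\beta>0$, then $\beta^{-1}\omega(t/\beta,x)$ solves \eqref{eq:main} with parameters $(\nu/\beta,1)$, and a reflection in $x_1$ changes the sign of $\beta$. \emph{We therefore set $\beta=1$.} Solutions are taken in $C([0,\infty);\cH^k)$, where $\cH^k=H^k\cap\dot H^{-1/2}$ and $k\ge3$. In this class they exist and are unique for data of any size (see Section~\ref{sec:2}). We write $\Phi_t$ for the flow map of $u$.

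We first recall what is known about stability. Without rotation, viscous solutions with integrable vorticity converge to Oseen vortices \cite{GW05}. With rotation, Yoshizawa \cite{Yos26} proved global space-time bounds for small solutions of \eqref{eq:main} with $\nu=1$, and showed that they decay faster than the heat flow. His method, like those of \cite{CDGG06,IT13} in three dimensions, relies on parabolic smoothing. When $\nu$ is restored, his hypothesis requires $\|\omega_0\|_{\dot H^{-1+s}}\lesssim\nu^{1-s/3}$ for some $0\le s\le\frac15$, so the admissible data shrink to zero with $\nu$.

For $\nu=0$, Elgindi and Widmayer \cite{EW17} proved stability on polynomially long time intervals. Pusateri and Widmayer \cite{PW18} then obtained global decay at the rate $t^{-1}$ and scattering. At frequencies of order one, their data carry an $L^2$ weight $|x|^{\sigma}$ with $\sigma>1$, and their bound for the highest Sobolev norm grows like $t^{C\eps}$. For rotating fluids in $\R^3$, global inviscid solutions were constructed in \cite{GPW23,RT24}, and axisymmetric solutions were treated uniformly in the viscosity in \cite{Ko24}.

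Our first theorem holds for all $\nu\ge0$ at once. It needs only half of the weight used in \cite{PW18}, and the highest norm does not grow.

\begin{theorem}\label{thm:1}
Let $\frac12<\theta<\sigma\le1$ and let $N\ge14/(\sigma-\theta)$ be an integer. There are constants $\eps_0,C>0$, depending only on $\theta,\sigma,N$, such that the following holds. If $\nu\ge0$ and
\begin{equation}\label{eq:small}
\eps\coloneqq\|\omega_0\|_{H^N}+\|\jb{x}^\sigma\omega_0\|_{L^2}\le\eps_0,
\end{equation}
then the solution of \eqref{eq:main} satisfies
\begin{gather}
\sup_{t\ge0}\|\omega(t)\|_{H^N}\le C\eps,\label{eq:HN}\\
\|\omega(t)\|_{L^p}\le C\eps\jb{t}^{-\min\{1-\frac2p,\,\theta\}}\qquad(t\ge0,\ 2\le p\le\infty),\label{eq:decay}\\
\sup_{x\in\R^2}\int_0^\infty\big(|u|+|\nabla u|\big)(t,\Phi_t(x))\,dt\le C\eps.\label{eq:flow}
\end{gather}
\end{theorem}

\begin{remark}
In the original variables, \eqref{eq:small} reads $\eps\le\eps_0|\beta|$. Thus every datum in this class is covered once $|\beta|$ exceeds a threshold independent of $\nu$. The data lie in $\cH^N$ by Hardy's inequality, but they need not be integrable or have finite energy. By \eqref{eq:flow}, $\Phi_t-\mathrm{id}$ is $O(\eps)$ in $W^{1,\infty}$ for all time, so the fluid never mixes.
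\end{remark}

\begin{remark}
The exponent $1-\frac2p$ is that of the linear inviscid flow. The linear solutions with data $T^{-\sigma}e^{-TL_1}g$, where $\widehat g\in C_c^\infty(\R^2\setminus\{0\})$, show that $\theta$ cannot exceed $\sigma$. We do not recover the endpoint rate $t^{-1}$ of \cite{PW18}, nor the additional viscous decay of \cite{Yos26}, both of which were proved for more localized data.
\end{remark}

\begin{remark}
The decay \eqref{eq:decay} is far from integrable in time, so we use space-time estimates in its place. The main one, Proposition~\ref{prop:bil}, is a bilinear $L^2$ estimate of the kind in \cite{Bou98,FT18}, with a gain of $t^{-1/2}$ when just one factor is localized. High frequencies are nearly passive. We treat them by the ghost weight method of Alinhac \cite{Ali01}, with a weight given by the value function of a control problem. The weight is bounded because of an integrability condition along curves, reminiscent of Mizohata's \cite{Miz85}.

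We also use the weighted quantity $\nabla^2(xe^{-tL_1}\omega)$ from \cite{EW17}, the double null structure discovered in \cite{PW18}, and integration by parts in frequency as in \cite{GMS12}. Fractional weights are reached by summing over truncated data, in the spirit of \cite{BS75}. No normal form is used, which is why the viscosity does no harm.
\end{remark}

We turn to the inviscid limit. Let $\omega^\nu$ be the solution with viscosity $\nu$ and a fixed datum. Convergence on bounded time intervals is classical. On the whole half-line the heat flow must be retained, since the enstrophy is conserved for $\nu=0$ and dissipated for $\nu>0$. This turns out to be the only correction needed.

\begin{theorem}\label{thm:2}
Under the assumptions of Theorem~\ref{thm:1}, there is $\omega_+\in H^N$ such that, for all $t\ge0$ and $\nu\ge0$,
\[
\|\omega^0(t)-e^{tL_1}\omega_+\|_{L^2}\le C\eps^2\jb{t}^{-\theta},\qquad
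\|\omega^\nu(t)-e^{\nu t\Delta}\omega^0(t)\|_{L^2}\le C\eps\nu^{1/3}.
\]
\end{theorem}

By \eqref{eq:HN} and interpolation, both convergences hold in $H^s$ for every $s<N$.

Lastly, we show that the condition $\sigma>\frac12$ cannot be weakened, even if all derivatives of the datum carry the weight. The obstruction is a long, weak zonal jet, which travels west and leaves a large shear behind it. As in Koch's work on the Euler equations \cite{Koc02}, a large deformation of the flow map then amplifies a small-scale perturbation.

\begin{theorem}\label{thm:3}
Let $N\ge3$ be an integer and let $\eps,M>0$. There are $\omega_0\in\mathcal S(\R^2)$, $T>0$ and $\nu_0>0$ such that
\begin{equation}\label{eq:half}
\sum_{|a|\le N}\|\jb{x}^{1/2}\partial^a\omega_0\|_{L^2}\le\eps,
\end{equation}
while $\|\omega(T)\|_{H^N}\ge M$ and $\|\nabla\Phi_T\|_{L^\infty}\ge M$ for every $\nu\in[0,\nu_0]$.
\end{theorem}

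\section{Preliminaries}\label{sec:2}

Implicit constants may depend on $\theta,\sigma,N$, but never on $\nu$. We write $\|\cdot\|_p$ for the $L^p$ norm. The letters $\mu,\lambda$ denote elements of $2^{\mathbb Z}$. Fix a radial $\chi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ on the unit disc. Set $P_{\le\mu}=\chi(D/\mu)$, $P_\mu=P_{\le\mu}-P_{\le\mu/2}$ and $P_{>\mu}=1-P_{\le\mu}$, and write $f_\mu$, $f_{\le\mu}$, $f_{>\mu}$ accordingly. We put
\[
S(t)=e^{tL_1},\quad \cL=\partial_t-L_1-\nu\Delta,\quad \cN=u\cdot\nabla\omega,\quad
\|f\|_{(\mu)}=\|\jb{\mu x}^\theta f\|_2 .
\]
Frequencies are identified with complex numbers. The symbol of $L_1$ is $i\Lambda$, where
\[
\Lambda(\xi)=\operatorname{Re}(1/\xi),\qquad \nabla\Lambda(\xi)=-\bar\xi^{-2}.
\]
In particular, $\nabla\Lambda$ is a local diffeomorphism and never vanishes.

We use some standard consequences of the energy method on bounded time intervals (compare \cite[Appendix B]{EW17}). For $k\ge3$ and $\omega_0\in\cH^k$ there is a unique solution in $C([0,\infty);\cH^k)$. Its $L^2$ norm does not increase, and it depends continuously on the datum in $C([0,T];\cH^{k-1})$. For global existence, note that $\|\omega\|_\infty+\|\omega_{\le1}\|_{\dot H^{-1/2}}$ dominates $\|u\|_\infty$. This quantity grows at most exponentially, because $L_1\omega=-u_2$ and $\cN=\operatorname{div}(u\omega)$, so the Beale--Kato--Majda argument applies.

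If $\omega_0\in C_c^\infty$, then also $\nabla^2(x\omega)\in C([0,\infty);\cH^k)$ for all $k$. Indeed, $\nabla^2x$ commutes with $L_1$ up to a bounded multiplier, and $x\cN=u\cdot\nabla(x\omega)-u\omega$, so $\nabla^2(x\omega)$ obeys a linear energy inequality.

\begin{lemma}\label{lem:disp}
If $0\le1-\frac2p\le\theta$ and $t\ge0$, then
\[
\|S(t)f_\mu\|_p\lesssim\Big(\frac{\mu^2}{\mu+t}\Big)^{1-\frac2p}\|f_\mu\|_{(\mu)}.
\]
\end{lemma}

\begin{proof}
For $t\le\mu$ use Bernstein's inequality. For $t\ge\mu$, recall from \cite[Lemma 2.1]{PW18} that $\|S(t)f_\mu\|_\infty\lesssim\mu^3t^{-1}\|f_\mu\|_1$. Let $s=1-\frac2p$. Real interpolation with the $L^2$ bound and H\"older's inequality in Lorentz spaces give
$\|S(t)f_\mu\|_p\lesssim(\mu^3/t)^s\|f_\mu\|_{L^{p',2}}\lesssim(\mu^3/t)^s\||x|^sf_\mu\|_2$.
\end{proof}

Cover $\{\frac12\le|\eta|\le2\}$ by finitely many small discs, called \emph{caps}, and take a subordinate partition of unity $\{\psi\}$. We choose the caps and a constant $c_0>0$ so that, on the double of each cap, $\nabla\Lambda$ is injective and $e\cdot\nabla\Lambda\ge4c_0$ for some unit vector $e$.

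For $R\ge1$, an \emph{$R$-atom} is a function $G=\psi\widehat g$ with $\|g\|_2\le1$ and $\operatorname{supp}g\subset\{|x|\le2R\}$. It satisfies $\|G\|_2\lesssim1$ and $\|G\|_{H^1}\lesssim R$. Since $\theta>\frac12$,
\begin{equation}\label{eq:atoms}
\sum_{R=1,2,4,\dots}R^{1/2}\|f\|_{L^2(R\le\jb{x}<2R)}\lesssim\|f\|_{(1)}.
\end{equation}
Hence a bound $O(R^{1/2})$ for $R$-atoms implies a bound $O(\|f_1\|_{(1)})$ for $f_1$. Other frequencies follow from the scaling $(t,x)\mapsto(t/\mu,\mu x)$. We write
\[
\cE G(t,x)=\int e^{i(x\cdot\eta+t\Lambda(\eta))}G(\eta)\,d\eta .
\]

\begin{lemma}\label{lem:mod}
For each cap there are a finite measure $\pi$ and differential operators $\mathcal T_z$ of order at most one, with $|\mathcal T_zG|\le|G|+|\nabla G|$, such that
\[
(1+t)\big|\nabla_x|\cE G|\big|\le\int|\cE(\mathcal T_zG)|\,d\pi(z)
\]
for all $t>0$ and all $G\in H^1$ supported in the cap.
\end{lemma}

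\begin{proof}
Clearly $|\nabla|\cE G||\le|\cE(\eta G)|$. Choose $\Xi\in C_c^\infty(\R^2;\R^2)$ with $\Xi(-\nabla\Lambda(\eta))=\eta$ on the cap, and write $\Xi(v)=\int e^{ik\cdot v}\check\Xi(k)\,dk$. On the cap,
\[
\eta-\Xi(x/t)=-i\int\!\!\int_0^1\check\Xi(k)\,k\cdot(x/t+\nabla\Lambda)\,e^{i(1-s)k\cdot x/t-isk\cdot\nabla\Lambda}\,ds\,dk .
\]
An integration by parts in $\eta$ therefore gives
\[
t\,\big|(-i\nabla-\Xi(x/t))\cE G\big|\le\int\!\!\int_0^1|\check\Xi(k)|\,\big|\cE\big(k\cdot\nabla_\eta(e^{-isk\cdot\nabla\Lambda}G)\big)\big|\,ds\,dk.
\]
Since $\Xi$ is real, the left side dominates $t|\nabla|\cE G||$. Finally, $\jb{k}^2\check\Xi\in L^1$.
\end{proof}

\begin{proposition}\label{prop:curve}
If $\gamma\colon\R\to\R^2$ is Lipschitz with $|\dot\gamma|\le c_0\mu^{-2}$, then
\[
\int_0^\infty|S(t)f_\mu(\gamma(t))|\,dt+\Big(\int_0^\infty(\mu+t)|S(t)f_\mu(\gamma(t))|^2dt\Big)^{1/2}\lesssim\mu^2\|f_\mu\|_{(\mu)}.
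\]
\end{proposition}

\begin{proof}
We take $\mu=1$ and an $R$-atom $G$. For any $H$ supported in the same cap,
\begin{equation}\label{eq:smoothing}
\iint_{\R\times\R}|\cE H(t,\gamma(t)+ye^\perp)|^2\,dy\,dt\lesssim\|H\|_2^2.
\end{equation}
To see this, apply Plancherel's theorem in $y$ and fix $\eta\cdot e^\perp$. The $TT^*$ kernel of the remaining operator is an integral in $\eta\cdot e$ with phase $(\gamma(t)-\gamma(t'))\cdot\eta+(t-t')\Lambda(\eta)$. The derivative of this phase has modulus at least $3c_0|t-t'|$, so the kernel is $O(\jb{t-t'}^{-2})$. This proves \eqref{eq:smoothing}.

Now use, in the variable $y$, the inequality
\begin{equation}\label{eq:trace}
\sup|h|^2\le2\int_\R|h|\,\big|\partial_y|h|\big|\,dy .
\end{equation}
Together with \eqref{eq:smoothing}, and with Lemma~\ref{lem:mod} for the second bound, it yields
\[
\int_0^\infty|\cE G(t,\gamma(t))|^2dt\lesssim1,\qquad\int_0^\infty(1+t)|\cE G(t,\gamma(t))|^2dt\lesssim R .
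\]

It remains to bound the $L^1$ norm. Let $C$ be large. By Cauchy--Schwarz, the intervals $[0,CR]$ and $[|\gamma(0)|/C,C|\gamma(0)|]$ each contribute $O(R^{1/2})$. For all other $t$ and all $|x|\le2R$, either $|\gamma(t)-x|\le2c_0t$ or $|\gamma(t)-x|\ge Ct/2$. By non-stationary phase, $\cE\psi(t,\gamma(t)-x)=O(t^{-3})$. Thus $|\cE G(t,\gamma(t))|\lesssim t^{-3}\|g\|_1\lesssim Rt^{-3}$, which contributes $O(1)$.
\end{proof}

Let $B_m(f,g)$ be the bilinear Fourier multiplier with symbol $m(\eta,\zeta)$, normalized by $B_1(f,g)=fg$. Here $\eta$ is the frequency of $f$, $\zeta$ that of $g$, and $\xi=\eta+\zeta$. Then
\[
\nabla^\perp(-\Delta)^{-1}f\cdot\nabla g=B_{m_0}(f,g),\qquad m_0=\operatorname{Im}(\zeta/\eta).
\]
We write $m\in\Sigma(A)$ if $m$ is smooth for $\eta,\zeta\ne0$ and
\[
|\partial_\eta^a\partial_\zeta^bm|\lesssim A(\eta,\zeta)|\eta|^{-|a|}|\zeta|^{-|b|}\qquad(|a|+|b|\le6).
\]
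We call $m$ \emph{admissible} if $m\in\Sigma(1+|\eta|/|\zeta|)$ and $m(\eta,\pm\eta)=0$. Constants below depend on $m$ only through these bounds.

\begin{proposition}\label{prop:bil}
If $m$ is admissible, then
\[
\big\|(\mu+t)^{1/2}B_m(S(t)f_\mu,S(t)g)\big\|_{L^2((0,\infty)\times\R^2)}\lesssim\mu^2\|f_\mu\|_{(\mu)}\|g\|_2 .
\]
\end{proposition}

\begin{proof}
We take $\mu=1$, replace $\widehat{f_1}$ by an $R$-atom $G$, and assume $\widehat g\in C_c^\infty(\R^2\setminus\{0\})$. The relative group velocity $V=\nabla\Lambda(\eta)-\nabla\Lambda(\zeta)$ satisfies
\[
|V|=\frac{|\eta-\zeta||\eta+\zeta|}{|\eta|^2|\zeta|^2}.
\]
For $\eta$ in a cap, admissibility thus gives $|m|\lesssim\min\{|V|,|V|^{1/2}\}$ and $|\nabla_\eta m|\lesssim\jb{V}^{1/2}$. Write $m=m^1+m^2$ with $m^j=mV_j^2/|V|^2$. Since $|\nabla_\eta V|\lesssim1$,
\begin{equation}\label{eq:mj}
\frac{|m^j|^2}{|V_j|}\lesssim1,\qquad\frac{|\nabla_\eta m^j|^2}{|V_j|}\lesssim1+\frac1{|V|}.
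\end{equation}
We treat $m^1$; for $m^2$ exchange the roles of the coordinates. For $H=H(\eta,\zeta)$ set
\[
\cE_2H(t,x_1,y,y')=\iint e^{i(x_1(\eta_1+\zeta_1)+y\eta_2+y'\zeta_2+t\Lambda(\eta)+t\Lambda(\zeta))}H\,d\eta\,d\zeta .
\]
The map $(\eta,\zeta)\mapsto(\Lambda(\eta)+\Lambda(\zeta),\eta_1+\zeta_1,\eta_2,\zeta_2)$ has Jacobian $|V_1|$, which is nonzero almost everywhere. Almost every point has at most four preimages, since $\eta_1$ solves a quartic equation. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\|\cE_2H\|_{L^2(\R^4)}\lesssim\||V_1|^{-1/2}H\|_{L^2(\R^4)}.
\end{equation}

The function to be estimated is a constant times the restriction of $\cE_2H$ to $y=y'$, where $H=m^1G(\eta)\widehat g(\zeta)$. Apply \eqref{eq:trace} in $y$, Lemma~\ref{lem:mod} in $\eta$, and then \eqref{eq:planch} and \eqref{eq:mj}. The square of the required norm is at most a constant times
\[
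\Big\|\frac{H}{|V_1|^{1/2}}\Big\|_2\Big\|\frac{|H|+|\nabla_\eta H|}{|V_1|^{1/2}}\Big\|_2
\lesssim\Big(\|G\|_{H^1}+\sup_\zeta\||V|^{-1/2}G\|_{L^2_\eta}\Big)\|g\|_2^2 .
\]
Since $\nabla\Lambda$ is a diffeomorphism on the cap, $|V|^{-1/2}$ is bounded in $L^3_\eta$ there, uniformly in $\zeta$. As $\|G\|_6\lesssim\|G\|_{H^1}$, the right side is $O(R\|g\|_2^2)$.
\end{proof}

Let $k_\lambda(x)=c\lambda^2\jb{\lambda x}^{-4}$, with $\int k_\lambda=1$. If $|\partial^ap|\le\lambda^{-|a|}$ for $|a|\le2$, then
\begin{equation}\label{eq:mult}
k_\lambda*|p(D)w|^2\lesssim k_\lambda*|w|^2\quad\text{pointwise}.
\end{equation}
After scaling and translation, this says that multiplication by $p$ is bounded on $H^{-2}$.

\begin{proposition}\label{prop:ghost}
There is an absolute constant $C_1$ with the following property. Let $I=[t_0,t_1]$, and let $U\in C(I;W^{1,\infty})$ be real and divergence free. Let $w\in C(I;H^2)$ have Fourier support in $\{|\xi|\ge\lambda/2\}$ and solve $(\cL+U\cdot\nabla)w=F$. Let $b\ge0$ be bounded, continuous and uniformly Lipschitz in $x$. Suppose that $\int_Ib(t,\gamma(t))\,dt\le1$ whenever
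\begin{equation}\label{eq:speed}
|\dot\gamma(t)|\le v(t)\coloneqq C_1(\|U(t)\|_\infty+\lambda^{-2}).
\end{equation}
Then
\[
\sup_I\|w\|_2^2+\int_I\!\int(k_\lambda*b)|w|^2\lesssim\|w(t_0)\|_2^2+\int_I\!\int|F||w| .
\]
\end{proposition}

\begin{proof}
Let $\phi_0(t,x)$ be the supremum of $\int_t^{t_1}b(s,\gamma(s))\,ds$ over all curves satisfying \eqref{eq:speed} and $\gamma(t)=x$. Then $0\le\phi_0\le1$. Translating and concatenating curves shows that $\phi_0$ is Lipschitz. For each such curve,
\[
\phi_0(t,x)\ge\int_t^{t+h}b(s,\gamma(s))\,ds+\phi_0(t+h,\gamma(t+h)).
\]
Letting $h\downarrow0$ and optimizing the direction, we get $-\partial_t\phi_0\ge b+v|\nabla\phi_0|$ almost everywhere. With $\phi=k_\lambda*\phi_0$ and $q=k_\lambda*|\nabla\phi_0|$, it follows that
\[
-\partial_t\phi\ge k_\lambda*b+vq,\qquad|\nabla\phi|\le q,\qquad|\Delta\phi|\lesssim\lambda^2 .
\]
For a constant $A>0$ we compute
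\begin{align*}
\frac d{dt}\int(A+\phi)|w|^2={}&\int(\partial_t\phi+U\cdot\nabla\phi)|w|^2+\nu\int\big(\Delta\phi\,|w|^2-2(A+\phi)|\nabla w|^2\big)\\
&+2\operatorname{Re}\int\phi\,\bar wL_1w+2\operatorname{Re}\int(A+\phi)\bar wF .
\end{align*}
The viscous term is nonpositive if $A$ is large, since $\lambda\|w\|_2\le2\|\nabla w\|_2$. With $\Psi=(-\Delta)^{-1}w$ we have
\[
2\operatorname{Re}(\bar wL_1w)=\partial_1|\nabla\Psi|^2-2\operatorname{div}\operatorname{Re}(\partial_1\Psi\,\nabla\bar\Psi).
\]
By \eqref{eq:mult}, the term containing $L_1$ is therefore at most $3\int q|\nabla\Psi|^2\lesssim\lambda^{-2}\int q|w|^2$. For large $C_1$, this term and the transport term are absorbed by $-v\int q|w|^2$. Integration in time concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}

By density and continuous dependence, we may assume that all data are in $C_c^\infty$. Throughout, $\delta>0$ is small depending on $\theta,\sigma,N$.

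\subsection{Controlled solutions}
Define
\[
\|f\|_Z=\sup_\mu\mu^\theta\jb{\mu}^{10}\|f_\mu\|_{(\mu)}.
\]
A solution is \emph{controlled} on $[0,T_*]$ if
\begin{gather}
\|\omega_0\|_Z+\int_0^{T_*}\|S(-t)\cN(t)\|_Z\,dt\le\delta,\label{eq:H1}\\
\|u(t)\|_\infty\le\delta\jb{t}^{-1/2}\qquad(0\le t\le T_*).\label{eq:H2}
\end{gather}
All times below lie in $[0,T_*]$. We let $I$ denote one of the intervals $I_0=[0,1]$ and $I_n=[2^{n-1},2^n]$, intersected with $[0,T_*]$. Its left endpoint is $t_I$, and $T=2^n$. If $I'\subset I$ has length $hT$, then
\begin{equation}\label{eq:log}
\Big(\int_{I'}\frac{dt}{\mu+t}\Big)^{1/2}\lesssim h^{\frac{1-\theta}2}\max\{1,\mu^{\frac{\theta-1}2}\}.
\end{equation}
Set $A_\mu=\delta\mu^{-\theta}\jb{\mu}^{-10}$ and $e_\mu=\mu^2\jb{\mu}^3A_\mu\max\{1,\mu^{\frac{\theta-1}2}\}$. Then
\begin{equation}\label{eq:emu}
e_\mu\lesssim\delta\min\{\mu^{\frac{3-\theta}2},\mu^{-5}\},\qquad\sum_\mu(\mu^{-1}+\mu^2)e_\mu\lesssim\delta .
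\end{equation}

A curve is \emph{$\mu$-slow} if $|\dot\gamma(t)|\le\frac{c_0}2(\jb{t}^{-1/2}+\mu^{-2})$. We fix a large dyadic $K\ge64$ such that, when $\|U(t)\|_\infty\lesssim\delta\jb{t}^{-1/2}$, every curve satisfying \eqref{eq:speed} is $\mu$-slow for all $\mu\le4\lambda/K$.

\begin{lemma}\label{lem:control}
Assume \eqref{eq:H1}.
\begin{enumerate}
\item[(a)] We have $\nu\mu^2\|\omega_\mu\|_{L^1L^2}\lesssim A_\mu$, and for $0\le1-\frac2p\le\theta$,
\[
\|\omega_\mu(t)\|_p\lesssim\big(\mu^2/(\mu+t)\big)^{1-\frac2p}A_\mu .
\]
\item[(b)] For every $\mu$-slow curve $\gamma$,
\[
\int|\omega_\mu(t,\gamma(t))|\,dt+\Big(\int(\mu+t)|\omega_\mu(t,\gamma(t))|^2dt\Big)^{1/2}\lesssim\mu^2\jb{\mu}^3A_\mu .
\]
The same holds with $\mu u_\mu$ or $\nabla u_\mu$ in place of $\omega_\mu$.
\item[(c)] For admissible $m$, and for any viscosity in the operator $\cL$ acting on $W$,
\[
\|B_m(\omega_\mu,W)\|_{L^1_IL^2}\lesssim e_\mu\big(\|W(t_I)\|_2+\|\cL W\|_{L^1_IL^2}\big).
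\]
\item[(d)] If $m\in\Sigma\big((|\eta|+|\zeta|)^2/\min\{|\eta|,|\zeta|\}\big)$, then $\|B_m(\omega,\omega)\|_{L^1_IL^2}\lesssim\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The profile $f=S(-t)\omega$ solves $\partial_tf-\nu\Delta f=-S(-t)\cN$. At frequency $\mu$, the operator $e^{\nu t\Delta}$ has norm $O(e^{-c\nu t\mu^2})$ with respect to $\|\cdot\|_{(\mu)}$. Hence
\[
\|f_\mu(0)\|_{(\mu)}+\int\big(\nu\mu^2\|f_\mu\|_{(\mu)}+\|\partial_tf_\mu\|_{(\mu)}\big)dt\lesssim A_\mu .
\]
Moreover,
\[
\omega_\mu(t)=S(t)f_\mu(0)+\int\mathbf 1_{s<t}\,S(t)\partial_sf_\mu(s)\,ds .
\]
By Minkowski's inequality, the estimates of Section~\ref{sec:2} for free waves apply to $\omega_\mu$, with $A_\mu$ in place of $\|f_\mu\|_{(\mu)}$. This proves (a).

A $\mu$-slow curve has speed at most $c_0\mu^{-2}$, except possibly when $\mu\ge1$ and $t\le\mu^4$. In that case we use $\|\omega_\mu\|_\infty\lesssim\mu A_\mu$, and otherwise Proposition~\ref{prop:curve}. The functions $\mu u_\mu$ and $\nabla u_\mu$ are convolutions of $\omega_\mu$ with kernels bounded in $L^1$, and translates of slow curves are slow. This proves (b).

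For (c), Duhamel's formula reduces us to $W=\mathbf 1_{t>s}S(t)e^{\nu(t-s)\Delta}g$ with $s\in I$ and $\|g\|_2=1$. If $t_1$ is the right endpoint of $I$, then
\[
e^{\nu(t-s)\Delta}g=e^{\nu(t_1-s)\Delta}g-\int_s^{t_1}\mathbf 1_{t<r}\,\nu\Delta e^{\nu(r-s)\Delta}g\,dr .
\]
The integrand has $L^2$ norm at most $(r-s)^{-1}$ and is present only for $t\in[s,r]$. Apply Proposition~\ref{prop:bil}, Cauchy--Schwarz and \eqref{eq:log} to each term. Part (c) follows, since $\int_s^{t_1}(r-s)^{-1}((r-s)/T)^{(1-\theta)/2}dr\lesssim1$.

For (d), by symmetry we consider $B_m(\omega_\mu,\omega_\lambda)$ with $\mu\le\lambda$. If $\mu\ll\lambda$, the localized symbol is $\lambda^2/\mu$ times an admissible one, and (c) gives the bound $\mu^{-1}e_\mu\lambda^2A_\lambda$. If $\mu\sim\lambda$, the localized symbol has a kernel of $L^1$ norm $O(\mu)$. Then (a) with $p=4$ gives the bound $\mu^3A_\mu^2\int_I(\mu+t)^{-1}dt$. Both bounds sum to $O(\delta^2)$.
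\end{proof}

\subsection{Estimates for linear transport equations}
On a dyadic time interval, the next result does the work usually done by the bound $\|\nabla u\|_\infty\lesssim\delta/t$.

\begin{proposition}\label{prop:key}
Let $\omega$ and $\omega'$ be controlled, possibly with different viscosities. Let $W\in C(I;\cH^2)$ solve $(\cL+u\cdot\nabla)W=F$, and put $X=\|W(t_I)\|_2+\|F\|_{L^1_IL^2}$. Then $\|W\|_{L^\infty_IL^2}\le X$, and for every admissible $m$,
\[
\|u\cdot\nabla W\|_{L^1_IH^{-1}}+\|B_m(\omega',W)\|_{L^1_IL^2}\lesssim\delta X .
\]
\end{proposition}

\begin{proof}
The first assertion is the energy inequality. Let $Y=\|u\cdot\nabla W\|_{L^1_IH^{-1}}$, which is finite.

\emph{Low frequencies.} We have $\|\cL W_{\le\lambda}\|_{L^1_IL^2}\lesssim\jb{\lambda}(X+Y)$. Also, $\mu m_0/|\zeta|$ is admissible after localization to $|\eta|\sim\mu$. Applying Lemma~\ref{lem:control}(c) to $W_{\le\lambda}$ and $|D|W_{\le\lambda}$, we get
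\begin{equation}\label{eq:low}
\begin{aligned}
\|B_m(\omega'_\mu,W_{\le\lambda})\|_{L^1_IL^2}&\lesssim e_\mu\jb{\lambda}(X+Y),\\
\|u_\mu\cdot\nabla W_{\le\lambda}\|_{L^1_IL^2}&\lesssim\mu^{-1}e_\mu\jb{\lambda}^2(X+Y)
\end{aligned}
\end{equation}
for all $\mu$ and $\lambda$.

\emph{High frequencies.} The function $w=W_{>\lambda}$ solves
\[
(\cL+u\cdot\nabla)w=F_{>\lambda}+P_{\le\lambda}(u\cdot\nabla W)-u\cdot\nabla W_{\le\lambda}.
\]
By \eqref{eq:low} and \eqref{eq:emu}, the right side is $O(\jb{\lambda}^2(X+Y))$ in $L^1_IL^2$. Take $\lambda=K\mu$ and $y\in\R^2$. By Lemma~\ref{lem:control}(b), Proposition~\ref{prop:ghost} applies with
\[
b(t,x)=c\,(\mu^2\jb{\mu}^3A_\mu)^{-2}(\mu+t)|\omega'_\mu(t,x-y)|^2 .
\]
Since $\omega'_\mu=P_{\le\lambda}\omega'_\mu$, we have $b\lesssim k_\lambda*b$. Using \eqref{eq:mult} and \eqref{eq:log}, we obtain
\begin{equation}\label{eq:prod}
\|\omega'_\mu(\cdot-y)\,p(D)w\|_{L^1_IL^2}\lesssim e_\mu\jb{\mu}^2(X+Y)
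\end{equation}
for all $p$ as in \eqref{eq:mult}. The same holds with $\omega$ in place of $\omega'$.

For $|\eta|\sim\mu$ and $|\zeta|\ge\lambda$, a Fourier expansion in $\eta$ gives $m=\int e^{-iy\cdot\eta/\mu}p_y(\zeta)\,dy$, where $|\partial^ap_y|\lesssim\jb{y}^{-3}\lambda^{-|a|}$ for $|a|\le2$. Thus \eqref{eq:prod} implies
\begin{equation}\label{eq:high}
\|B_m(\omega'_\mu,W_{>K\mu})\|_{L^1_IL^2}+\mu\|u_\mu W_{>K\mu}\|_{L^1_IL^2}\lesssim e_\mu\jb{\mu}^2(X+Y).
\end{equation}

Now sum \eqref{eq:low}, with $\lambda=K\mu$, and \eqref{eq:high} over $\mu$, using $u_\mu\cdot\nabla w=\operatorname{div}(u_\mu w)$. We find $Y+\|B_m(\omega',W)\|_{L^1_IL^2}\lesssim\delta(X+Y)$, and $\delta Y$ can be absorbed.
\end{proof}

\begin{corollary}\label{cor:lin}
Let $\frac1{2N}\le\kappa\le1$, and let $\omega,\omega'$ be as above. Suppose that a vector-valued $W\in C([0,T_*];\cH^2)$ solves
\[
(\cL+u\cdot\nabla)W=B_m(\omega',W)+F,
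\]
where $m$ is a matrix of admissible symbols. Assume that $\|W(0)\|_2\le D$ and $\|F\|_{L^1_IL^2}\le DT^\kappa$ for all $I$. If $\delta$ is small depending on $m$, then for all $I$ and all admissible $m'$,
\[
\delta\|W\|_{L^\infty_IL^2}+\|u\cdot\nabla W\|_{L^1_IH^{-1}}+\|B_{m'}(\omega',W)\|_{L^1_IL^2}\lesssim\delta DT^\kappa .
\]
\end{corollary}

\begin{proof}
Let $X_n$ be the quantity $X$ of Proposition~\ref{prop:key} on $I_n$, formed with the full right side, and let $X_{-1}=D$. Then $X_n\le X_{n-1}+D2^{\kappa n}+C\delta X_n$. If $(1-C\delta)^{-1}\le2^{\kappa/2}$, this gives $X_n\lesssim D2^{\kappa n}$.
\end{proof}

\subsection{Estimates of the nonlinear term}
With the Wirtinger derivative $\partial_\xi$, define
\[
\widehat{J_0f}=-2i\xi^2\partial_\xi\widehat f,\qquad J=J_0+t .
\]
Since $\partial_\xi\Lambda=-1/(2\xi^2)$, we have $J=S(t)J_0S(-t)$. Define $\bar J$ in the same way, with $\bar\xi^2\partial_{\bar\xi}$ in place of $\xi^2\partial_\xi$. Each identity for $J$ below has an analogue for $\bar J$.

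Put $\rho=\zeta/\eta$. We differentiate $\widehat\cN$ under the integral sign with $\eta$ fixed, using
\begin{equation}\label{eq:dh}
-2i\partial_\zeta\widehat\omega(\zeta)=\zeta^{-2}(\widehat{J\omega}-t\widehat\omega)(\zeta).
\end{equation}
The result is
\begin{equation}\label{eq:JN}
J\cN=u\cdot\nabla J\omega+B_{m_1}(\omega,J\omega)-B_{\xi^2/\eta}(\omega,\omega)-tB_{m_1}(\omega,\omega),
\end{equation}
where the symbol
\[
m_1=m_0\Big(\frac{\xi^2}{\zeta^2}-1\Big)=\frac{1+2\rho}{\rho^2}\operatorname{Im}\rho
\]
is admissible. The double null structure lets us remove the factor $t$ while keeping the symbols admissible.

\begin{lemma}\label{lem:ibp}
For $m=m_0$ and for $m=m_1$, there are admissible symbols $n,n'$ and a symbol $n''\in\Sigma(|\eta|+|\zeta|)$ such that
\[
tB_m(\omega,\omega)=B_n(\omega,J\omega)+B_{n'}(\omega,\bar J\omega)+B_{n''}(\omega,\omega).
\]
\end{lemma}

\begin{proof}
In both cases $m=q(\rho)\operatorname{Im}\rho$. We may replace $m$ by its symmetrization
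\[
p(\rho)=\tfrac12\big(q(\rho)-|\rho|^{-2}q(1/\rho)\big)\operatorname{Im}\rho\in\Sigma(|\rho|+|\rho|^{-1}).
\]
Both factors vanish at $\rho=\pm1$, so $p$ vanishes there to second order. Near these points $\rho^2-1$ is a coordinate. Taylor's formula and a partition of unity give
\[
p=(\rho^2-1)a(\rho)+(\bar\rho^2-1)b(\rho),
\]
where $a,b\in\Sigma(|\rho|^{-1})$ vanish at $\rho=\pm1$.

For fixed $\xi$, the integral of $\partial_\eta[\zeta^2a\,\widehat\omega(\eta)\widehat\omega(\zeta)]$ with $\zeta=\xi-\eta$ is zero. There is no contribution from $\eta=0$ or $\zeta=0$, because $\zeta^2a\in\Sigma(|\eta||\zeta|)$. By \eqref{eq:dh}, this identity reads
\[
tB_{(\rho^2-1)a}(\omega,\omega)=B_{\rho^2a}(J\omega,\omega)-B_a(\omega,J\omega)-2iB_{(\partial_\eta-\partial_\zeta)(\zeta^2a)}(\omega,\omega).
\]
Exchanging the arguments in the first term on the right gives $n=\rho^{-2}a(1/\rho)-a(\rho)$, which is admissible. The term with $b$ is treated in the same way, using $\bar J$.
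\end{proof}

\begin{proposition}\label{prop:three}
Let $\kappa=\frac1{2N}$. Let $\omega,\omega'$ be controlled solutions with the same viscosity, and suppose that $\|\omega_0\|_{H^N}\le\delta$. Then for all $I$,
\begin{align}
\delta\|\omega\|_{L^\infty_IH^N}+\|\cN\|_{L^1_IH^{N-1}}&\lesssim\delta^2T^\kappa,\label{eq:E1}\\
\|\cN-\cN'\|_{L^1_IH^{-1}}&\lesssim\delta T^\kappa\|\omega_0-\omega_0'\|_2,\label{eq:E2}\\
\|t\cN\|_{L^1_IL^2}+\|J\cN\|_{L^1_IH^{-1}}&\lesssim\delta T^\kappa(\delta+\|x\omega_0\|_{H^2}).\label{eq:E3}
\end{align}
\end{proposition}

\begin{proof}
Each estimate is an application of Corollary~\ref{cor:lin}. Let $m_0^*=\operatorname{Im}(\eta/\zeta)$, which is admissible.

Choose a smooth function $\varrho$ of $|\eta|/|\zeta|$, equal to $1$ for $|\eta|\le|\zeta|/2$, with $\varrho(\eta,\zeta)+\varrho(\zeta,\eta)=1$. Then $\cN=B_{\varrho(m_0+m_0^*)}(\omega,\omega)$. With $r=\varrho\jb{\xi}^N\jb{\zeta}^{-N}$, the function $W=\jb{D}^N\omega$ solves
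\[
(\cL+u\cdot\nabla)W=B_m(\omega,W),\qquad m=(1-r)m_0-rm_0^* .
\]
We have $1-r\in\Sigma(\min\{1,|\eta|/|\zeta|\})$, and $|\eta|\le2|\zeta|$ on the support of $r$. So $m$ is admissible. Since $\jb{D}^N\cN=u\cdot\nabla W-B_m(\omega,W)$, we obtain \eqref{eq:E1}.

For $W=\omega-\omega'$ we have $-\cL W=\cN-\cN'=u\cdot\nabla W+B_{m_0^*}(\omega',W)$. This gives \eqref{eq:E2}.

Finally, $\cL J\omega=-J\cN+\nu\mathcal F^{-1}(2i\xi^2\bar\xi\,\widehat\omega)$. By Lemma~\ref{lem:control}(a), the last term is bounded in $L^1L^2$ by $C\sum_\mu\mu A_\mu\lesssim\delta$. By \eqref{eq:JN}, Lemma~\ref{lem:ibp} and Lemma~\ref{lem:control}(d), the corollary applies to $W=(J\omega,\bar J\omega)$ with $D\lesssim\delta+\|x\omega_0\|_{H^2}$. Inserting its conclusion into \eqref{eq:JN} and into Lemma~\ref{lem:ibp} proves \eqref{eq:E3}.
\end{proof}

\subsection{Temporal decay}

\begin{proposition}\label{prop:boot}
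There is a constant $C_*$ such that, under \eqref{eq:small}, the solution is controlled on $[0,\infty)$ with $\delta=C_*\eps$. Moreover,
\begin{equation}\label{eq:tail}
\int_t^\infty\|\cN(s)\|_2\,ds\lesssim\eps^2\jb{t}^{-\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
\sigma_1=\sigma-\frac2N,\qquad\alpha=\frac{11}N,\qquad\tau=\sigma_1(1-\alpha)-\theta .
\]
The assumption on $N$ gives $\tau\ge\frac1N=2\kappa$. Also $1-\theta-\alpha-\tau=(1-\alpha)(1-\sigma_1)>0$.

By Plancherel's theorem,
$\|\jb{\mu x}g_\mu\|_2\lesssim\mu^{-1}\jb{\mu}(\|g\|_2+\|J_0g\|_{H^{-1}})$.
H\"older's inequality therefore yields
\begin{equation}\label{eq:interp}
\|g\|_Z\lesssim\big(\|g\|_2+\|J_0g\|_{H^{-1}}\big)^\theta\|g\|_{H^{-1}}^{1-\theta-\alpha}\|g\|_{H^{N-1}}^\alpha .
\end{equation}

For $R=1,2,4,\dots$, let $\omega^R$ be the solution with datum $\omega_0^R=\chi(x/R)\omega_0$, and let $\omega^{1/2}=0$. This family is finite, since $\omega^R=\omega$ for large $R$. The increments $d^R=\omega_0^R-\omega_0^{R/2}$ satisfy
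\[
\|d^R\|_2\lesssim\eps R^{-\sigma},\qquad\|d^R\|_{H^N}\lesssim\eps,\qquad\|xd^R\|_{H^2}\lesssim\eps R^{1-\sigma_1},
\]
the last by interpolation. Hence $\|d^R\|_Z\lesssim\eps R^{-\tau}$ by \eqref{eq:interp}, and
\[
\|\omega_0^R\|_Z+\|\omega_0^R\|_{\cH^N}\lesssim\eps,\qquad\|x\omega_0^R\|_{H^2}\lesssim\eps R^{1-\sigma_1}.
\]
By \eqref{eq:interp}, the integrand in \eqref{eq:H1} is locally bounded in time. So if $C_*$ is large, all the $\omega^R$ are controlled on some interval $[0,T_*]$. By continuity, it suffices to improve \eqref{eq:H1} and \eqref{eq:H2} on any such interval.

Let $g^R=S(-t)(\cN^R-\cN^{R/2})$. Proposition~\ref{prop:three} gives
\begin{align*}
\|g^R\|_{L^1_IH^{N-1}}&\lesssim\delta^2T^\kappa,\\
\|g^R\|_{L^1_IH^{-1}}&\lesssim\delta^2T^\kappa R^{-\sigma_1}\min\{1,R/T\},\\
\|J_0g^R\|_{L^1_IH^{-1}}&\lesssim\delta^2T^\kappa R^{1-\sigma_1}.
\end{align*}
In the second line we used \eqref{eq:E2} for $R\ge T$, and \eqref{eq:E3} for each of the two solutions when $R<T$. By \eqref{eq:interp} and H\"older's inequality in time,
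\[
\sum_R\|g^R\|_{L^1_IZ}\lesssim\delta^2T^\kappa\sum_RR^{-\tau}\min\{1,R/T\}^{1-\theta-\alpha}\lesssim\delta^2T^{\kappa-\tau}.
\]
This is summable over $I$. Thus, when $\delta^2\le\eps$, the left side of \eqref{eq:H1} is at most $C\eps$ for each $\omega^R$, with $C$ independent of $C_*$.

We drop the index $R$ to estimate the velocity. Lemma~\ref{lem:control}(a), now with $C\eps$ in place of $\delta$, and Bernstein's inequality give
\[
\|u_\mu(t)\|_\infty\lesssim\eps\jb{\mu}^{-10}(\mu+t)^{-\theta}.
\]
We use this for $\mu\ge\jb{t}^{-2}$. For smaller $\mu$, the bound $\|u\omega\|_2\lesssim\eps$ and Duhamel's formula give
\[
\|u_\mu(t)\|_\infty\lesssim\|\omega_\mu(t)\|_2\lesssim\eps(\mu^{1/2}+\mu t).
\]
Summing, we find $\|u(t)\|_\infty\lesssim\eps\jb{t}^{-\theta}\log(2+t)\lesssim\eps\jb{t}^{-1/2}$. If $C_*$ is large and $\eps_0$ is then small, both \eqref{eq:H1} and \eqref{eq:H2} hold with $\delta/2$. The bootstrap is closed.

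Since $\|g\|_2\le\|g\|_{H^{-1}}^{1-\alpha}\|g\|_{H^{N-1}}^\alpha$, the same bounds give $\sum_R\|g^R\|_{L^1_IL^2}\lesssim\delta^2T^{\kappa-\tau-\theta}$. This implies \eqref{eq:tail}.
\end{proof}

Summing Lemma~\ref{lem:control}(a) over $\mu$ proves \eqref{eq:decay} for $p=2/(1-\theta)$, and with Bernstein's inequality for $p=\infty$. The other exponents follow by interpolation with these and $\|\omega(t)\|_2\le\eps$. By \eqref{eq:H2}, particle trajectories are $\mu$-slow for every $\mu$. Hence \eqref{eq:flow} follows from Lemma~\ref{lem:control}(b) and \eqref{eq:emu}.

\subsection{Boundedness of the $H^N$ norm}
It remains to remove the factor $T^\kappa$ from the bound for $\omega$ in \eqref{eq:E1}. Fix $T_*<\infty$, and for $\lambda\ge\frac14$ set
\[
b^\lambda=\sum_{\mu\le4\lambda/K}|\nabla u_\mu|,\qquad
E_\lambda=\sup_t\|\omega_\lambda\|_2^2+\delta^{-1}\iint(k_\lambda*b^\lambda)|\omega_\lambda|^2\,dx\,dt .
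\]
By Lemma~\ref{lem:control}(b), we may use $b=c\delta^{-1}b^\lambda$ in Proposition~\ref{prop:ghost} on any time interval, provided $\|U\|_\infty\lesssim\delta\jb{t}^{-1/2}$. Taking $U=0$ and using \eqref{eq:tail}, we get $E_{1/4}+E_{1/2}\lesssim\eps^2$.

Let $\lambda\ge1$ and $t_\lambda=\lambda^{2N+2}$. For $t\ge t_\lambda$ we again take $U=0$. By \eqref{eq:tail}, the forcing $-\cN_\lambda$ is $O(\eps^2\lambda^{-N-1})$ in $L^1L^2$ there.

For $t\le t_\lambda$ we take $U=u_{\le\lambda/K}$. Write $\lambda'\sim\lambda$ for $\lambda/4\le\lambda'\le4\lambda$. Let $\widetilde\omega=\sum_{\lambda'\sim\lambda}\omega_{\lambda'}$, with velocity $\widetilde u$. Then $(\cL+U\cdot\nabla)\omega_\lambda=F_1+F_2$, where
\[
F_1=[U\cdot\nabla,P_\lambda]\widetilde\omega-P_\lambda(\widetilde u\cdot\nabla\omega_{\le\lambda/K}),\qquad
F_2=-P_\lambda(u_{>\lambda/K}\cdot\nabla\omega_{>\lambda/K}).
\]

Put $a=k_\lambda*|\nabla U|$. By frequency localization,
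\[
|\nabla U(y)|+\lambda^{-1}|\nabla^2U(y)|\lesssim a(y)\lesssim\jb{\lambda(x-y)}^4a(x).
\]
Writing both terms of $F_1$ with their kernels, we obtain
\[
|F_1(x)|\lesssim a(x)\int\lambda^2\jb{\lambda(x-y)}^{-10}|\widetilde\omega(y)|\,dy .
\]
Since $a\lesssim k_{\lambda'}*b^{\lambda'}$ for $\lambda'\sim\lambda$, it follows that $\iint|F_1||\omega_\lambda|\lesssim\delta\sum_{\lambda'\sim\lambda}E_{\lambda'}$.

For $F_2$, apply Lemma~\ref{lem:control}(c) with the factor of higher frequency in the role of $W$. By \eqref{eq:E1} and \eqref{eq:emu},
\[
\|F_2\|_{L^1_IL^2}\lesssim\sum_{\lambda/K<\mu\le\mu'}\frac{\mu'}\mu\,e_\mu\,\delta T^\kappa(\mu')^{1-N}\lesssim\eps^2T^\kappa\lambda^{-N-4}.
\]
As $t_\lambda^\kappa\le\lambda^2$, the sum over $T\le t_\lambda$ is $O(\eps^2\lambda^{-N-1})$.

Applying Proposition~\ref{prop:ghost} on the two time intervals in turn, we conclude that
\[
E_\lambda\lesssim\|P_\lambda\omega_0\|_2^2+\delta\sum_{\lambda'\sim\lambda}E_{\lambda'}+\eps^4\lambda^{-2N-2}\qquad(\lambda\ge1).
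\]
The sum $\sum\lambda^{2N}E_\lambda$ is finite because the solution is smooth. Absorbing the middle term, we see that it is $O(\eps^2)$, uniformly in $T_*$. This proves \eqref{eq:HN} and completes the proof of Theorem~\ref{thm:1}.\qed

\section{Proof of Theorem~\ref{thm:2}}

Superscripts now indicate the viscosity. By approximation, \eqref{eq:tail} holds for all data satisfying \eqref{eq:small}. Define
\[
\omega_+=\omega_0-\int_0^\infty S(-t)\cN^0(t)\,dt .
\]
The first estimate of the theorem follows from \eqref{eq:tail}, and $\omega_+\in H^N$ by \eqref{eq:HN}.

The second estimate is trivial for $\nu=0$ and for $\nu\ge1$, so let $0<\nu<1$. We may assume $\omega_0\in C_c^\infty$. The difference $W=\omega^\nu-\omega^0$ vanishes at $t=0$ and solves
\[
(\cL+u^\nu\cdot\nabla)W=-B_{m_0^*}(\omega^0,W)+\nu\Delta\omega^0 .
\]
By \eqref{eq:HN}, $\|\nu\Delta\omega^0\|_{L^1_IL^2}\lesssim\eps\nu T$. Corollary~\ref{cor:lin} with $\kappa=1$ gives $\|W(t)\|_2\lesssim\eps\nu\jb{t}$. Hence $h(t)=\omega^\nu(t)-e^{\nu t\Delta}\omega^0(t)$ also satisfies $\|h(t)\|_2\lesssim\eps\nu\jb{t}$. This suffices for $t\le t_0\coloneqq\nu^{-2/3}$.

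For $t\ge t_0$ we use $\cL h=-\cN^\nu+e^{\nu t\Delta}\cN^0$ and \eqref{eq:tail}. They give
\[
\|h(t)\|_2\le\|h(t_0)\|_2+C\eps^2t_0^{-\theta}\lesssim\eps\nu^{1/3},
\]
which completes the proof.\qed

\section{Proof of Theorem~\ref{thm:3}}

For fixed smooth data of finite energy, the velocity converges in $C([0,T];H^k)$ as $\nu\to0$, for all $k$ and $T$. It therefore suffices to obtain strict inequalities for $\nu=0$ with such data. Fix $Q>2M$ with $\frac\eps8(Q/4)^N>M$.

\subsection{A weak jet producing a large shear}
Choose a real $g\in\mathcal S(\R)$ with $g''(0)=-1$ and $\operatorname{supp}\widehat g\subset\{1\le|\xi_2|\le2\}$. For a real $a\in C_c^\infty((0,\infty))$ and large $\ell$, put
\[
\bar\omega_0(x)=\ell^{-1}a(x_1/\ell)\,g(x_2).
\]
As $\ell\to\infty$, the upper limit of its norm in \eqref{eq:half} is at most $C_{g,N}(\int_0^\infty y\,a(y)^2dy)^{1/2}$. The functional $a\mapsto\int a$ is unbounded on $L^2(y\,dy)$, because $\int_0^\infty dy/y=\infty$. We can thus fix $a$ with $\int a=Q$ so that this norm is less than $\eps/2$ for all large $\ell$. Choose $s_*$ with $\operatorname{supp}a\subset(0,s_*/4)$ and set $T=s_*\ell$. In this subsection constants depend on $a$ and $g$, but not on $\ell$.

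We have $S(t)\bar\omega_0=\ell^{-1}\Omega_\ell(t/\ell,x_1/\ell,x_2)$, where
\[
\widehat\Omega_\ell(s,k,\xi_2)=\widehat a(k)\widehat g(\xi_2)\exp\Big(\frac{isk}{\xi_2^2+k^2/\ell^2}\Big).
\]
The corresponding velocity is
\[
U=(\ell^{-1}\partial_2\Psi_\ell,-\ell^{-2}\partial_1\Psi_\ell)(t/\ell,x_1/\ell,x_2),\qquad
\widehat\Psi_\ell=\frac{\widehat\Omega_\ell}{\xi_2^2+k^2/\ell^2}.
\]
For $0\le s\le s_*$, the functions $\Omega_\ell$ and $\Psi_\ell$ are bounded in $\mathcal S(\R^2)$. As $\ell\to\infty$, $\Omega_\ell(s,0,0)$ converges uniformly to
\[
\Omega(s)=\frac1{2\pi}\int a(s/\xi_2^2)\widehat g(\xi_2)\,d\xi_2,\qquad\text{and}\qquad\int_0^{s_*}\Omega\,ds=-g''(0)\int a=Q .
\]

On $[0,T]$ we have $\|U\|_{W^{4,\infty}}\lesssim\ell^{-1}$ and $\|U\cdot\nabla U\|_{H^3}\lesssim\ell^{-5/2}$. Let $\bar\omega,\bar u,\bar\Phi$ belong to the nonlinear solution with datum $\bar\omega_0$. Its velocity solves $\partial_t\bar u+\mathbb P(\bar u\cdot\nabla\bar u)=L_1\bar u$, where $\mathbb P$ is the Leray projection. The energy estimate for $v=\bar u-U$ is
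\[
\frac d{dt}\|v\|_{H^3}\lesssim(\ell^{-1}+\|v\|_{H^3})\|v\|_{H^3}+\ell^{-5/2},\qquad v(0)=0 .
\]
Hence $\|v\|_{H^3}\lesssim\ell^{-3/2}$ on $[0,T]$ for large $\ell$. It follows that $\bar\Phi_t(0)=(O(1),O(\ell^{-1/2}))$ and, uniformly on $[0,T]$,
\[
\ell\,\nabla\bar u(t,\bar\Phi_t(0))=\begin{pmatrix}0&-\Omega(t/\ell)\\0&0\end{pmatrix}+o(1).
\]
Integrating the equation for $\nabla\bar\Phi_t(0)$, we obtain
\begin{equation}\label{eq:shear}
\nabla\bar\Phi_T(0)\longrightarrow\begin{pmatrix}1&-Q\\0&1\end{pmatrix}\qquad(\ell\to\infty).
\end{equation}

\subsection{Growth of the $H^N$ norm}
Let $\phi$ be the first component of $\bar\Phi_T^{-1}$. By \eqref{eq:shear}, we can fix $\ell$ and a neighborhood $O\subset\{|x|<1\}$ of the origin so that $|\nabla\bar\Phi_T(0)|>M$ and $|\nabla\phi|\ge Q/2$ on $\bar\Phi_T(O)$. Take a real $b\in C_c^\infty(O)$ with $\|b\|_2=1$. Define
\[
h_n(0)=\frac\eps4n^{-N-1}\partial_1(b\sin nx_1),\qquad h_n(t)=h_n(0)\circ\bar\Phi_t^{-1}.
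\]
For large $n$, the datum $\omega_0=\bar\omega_0+h_n(0)$ satisfies \eqref{eq:half}. Let $\omega$ be its solution. Constants now depend on everything except $n$.

The $L^2$ estimate for the difference of the velocities gives $\|u-\bar u\|_2\lesssim n^{-N-1}$ on $[0,T]$. Since $u$ is bounded in $H^{N+1}$, it converges to $\bar u$ in $W^{1,\infty}$. Thus $|\nabla\Phi_T(0)|>M$ for large $n$.

Because $L_1\omega=-u_2$, the remainder $r=\omega-\bar\omega-h_n$ solves
\[
\partial_tr+u\cdot\nabla r=-(u-\bar u)\cdot\nabla(\bar\omega+h_n+x_2),\qquad r(0)=0 .
\]
Therefore $\|r(T)\|_2\lesssim n^{-N-1}$. Let $\Pi$ be the sharp Fourier projection onto $\{|\xi|\ge Qn/4\}$. Since $\bar\omega(T)$ lies in every $H^k$, we have $\|\Pi\bar\omega(T)\|_2=o(n^{-N})$.

The function $h_n(T)$ oscillates with the phases $\pm n\phi$. By non-stationary phase, $\|(1-\Pi)h_n(T)\|_2=o(n^{-N})$. Moreover, $n^N\|h_n(T)\|_2=n^N\|h_n(0)\|_2\to\eps/(4\sqrt2)$. For large $n$ we conclude that
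\[
\|\omega(T)\|_{H^N}\ge\Big(\frac{Qn}4\Big)^N\|\Pi\omega(T)\|_2\ge\frac\eps8\Big(\frac Q4\Big)^N>M .
\]
This proves Theorem~\ref{thm:3}.\qed

\end{document}
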